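\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The trace formula for transversally elliptic operators
on arbitrary foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to prove a trace formula of
Duistermaat--Guillemin type for transversally elliptic operators on an
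arbitrary compact foliated manifold. We start with what is known.

For a positive elliptic operator $P$ of order one on a closed manifold, the
distribution $\tr e^{-itP}$ can be singular only at the periods of the
bicharacteristic flow \cite{CdV,Chaz}. At a period where the flow is clean,
the singularity has a complete expansion, whose first coefficient is an
integral over the periodic points \cite{DG}.

Kordyukov \cite{K} extended these results to the distribution
$\theta_k(t)=\tr R(k)e^{-itP}$ on a manifold with a regular foliation $\cF$.
Here $P=\sqrt A$, the operator $A$ is positive and transversally elliptic of
order two, and $R(k)$ smooths along the leaves. His standing assumption is
that the principal symbol $a$ of $A$ is holonomy invariant on the conormal
bundle $N^*\cF$. This forces $\cF$ to be Riemannian, since the normalized
second moments of the sets $\{a\le1\}\cap N^*_y\cF$ define an invariant
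transverse metric (compare \cite{Liu}). Even on a Riemannian foliation, it
excludes the Laplacians of all metrics that are not bundle-like. Sandoval's
later work on the basic wave trace \cite{San1,San2} also concerns Riemannian
foliations.

We remove the invariance assumption, and we allow $\cF$ to be singular. The
bicharacteristics may now leave $N^*\cF$. The singularities of $\theta_k$
come from those which return to $N^*\cF$ at a holonomy image of their
starting point. For a regular foliation, such starting points are leafwise
intersection points in the sense of Moser \cite{Moser}. The results are as
follows.

\begin{enumerate}
\item The Poisson relation and the clean trace formula hold for every
foliation and every nonnegative transversally elliptic operator of positive
order at most two (Theorems \ref{t:relation} and \ref{t:main}). For each
order greater than two, the Poisson relation can fail
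(Theorem~\ref{t:order}).
\item Without any cleanness assumption, we compute the term of the highest
possible order. For real analytic data we obtain a complete expansion at
every period (Theorem~\ref{t:degenerate}). For smooth data such an expansion
need not exist (Example~\ref{ex:bad}).
\item On every regular foliation of positive dimension and codimension, a
generic Riemannian metric is clean at all nonzero periods
(Theorem~\ref{t:generic}).
\end{enumerate}

Several ideas come from earlier work. The replacement of $A$ by an elliptic
operator is taken from \cite{K}. There the two operators only have to agree
near $N^*\cF$, whereas here they must agree along trajectories which may
approach the characteristic set. For elliptic $A$ and regular $\cF$, the
existence of a clean expansion can also be obtained from the composition
calculus of \cite{DG}, in the way it is used by Zelditch \cite{Z}. The
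treatment of the highest order term follows the theory of absolutely periodic
points \cite{SV,PP}, and degenerate closed trajectories were studied through
oscillatory integrals in \cite{Popov}. Generic nondegeneracy of geodesics
under other boundary conditions is proved in \cite{BG,BCS,KWX}. As in the last
two papers, we deal with closed geodesics separately from the others.

\section{Preliminaries and main results}

Let $M$ be a closed connected manifold of dimension $n$, and let
$\pi:T^*M\to M$ be the projection. All operators act on half-densities.

By a {\bf foliation} we mean a singular foliation in the sense of
Androulidakis and Skandalis \cite{AS}: a locally finitely generated module
$\cF$ of vector fields which is closed under the bracket. It is {\bf regular}
if it consists of the sections of a subbundle of $TM$. Put
$T_y\cF=\{X(y):X\in\cF\}$ and $\ell_X(\nu)=\langle\nu,X\rangle$. The conormal
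set
$$
N^*\cF=\{\nu\in T^*M:\ell_X(\nu)=0\text{ for all }X\in\cF\}
$$
is a closed cone. Let $q$ be the largest codimension of the spaces $T_y\cF$.
We assume that $q\ge1$.

A {\bf bi-submersion} \cite{AS} is a manifold $U$ with two submersions
$r,s:U\to M$ such that both pull-back foliations $r^{-1}\cF$ and $s^{-1}\cF$
are equal to the sum of the modules of sections of $\ker dr$ and $\ker ds$.
We fix one, and write $\dim U=n+m$. Only the following consequence of the
definition will be used.
\medskip\par
(B) For every $X\in\cF$ there is, near any point of $U$, a vector field $X_r$
with $dr(X_r)=X\circ r$ and $ds(X_r)=0$. The same holds with $r$ and $s$
interchanged.
\medskip\par
Let $k\in C^\infty_c(U,|\ker dr|^{1/2}\otimes|\ker ds|^{1/2})$. If $f$ and $g$
are half-densities on $M$, then $k\,r^*g\,s^*f$ is a density on $U$. We define
$R(k)$ by
$$
\int_M g\,R(k)f=\int_U k\,r^*g\,s^*f .
$$
In local coordinates the right-hand side is written
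$\int k(u)g(r(u))f(s(u))\,du$. The Cauchy--Schwarz inequality shows that
$R(k)$ is bounded in $L^2(M)$.

We consider operators $A$ with the following two properties.
\medskip\par
(A1) $A$ is a classical pseudodifferential operator of order $\mu>0$, whose
principal symbol $a$ has no zeros on $N^*\cF\setminus0$.
\medskip\par
(A2) $A$ is symmetric and nonnegative on smooth half-densities.
\medskip\par
We fix any nonnegative self-adjoint extension, still denoted by $A$, and put
$P=A^{1/\mu}$.

\begin{ex}
If $\cF$ is regular, its holonomy groupoid $G$ is a bi-submersion, $m$ is the
dimension of the leaves, and $R(k)$ is the operator of \cite{K}. (When $G$ is
not Hausdorff, $k$ is a finite sum of sections with compact supports in
charts, and $\supp k$ stands for the union of these supports.) For any metric
on $M$, both the Laplacian and the transversal Laplacian $d_H^*d_H$, where
$H=T\cF^\perp$, satisfy (A1) and (A2).

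Another bi-submersion is $U=\mathsf G\times M$, with $r(g,x)=gx$ and
$s(g,x)=x$, where $\mathsf G$ is a Lie group acting on $M$. The group need not
be compact, and $A$ need not commute with it.
\end{ex}

Write $\hat\rho(\tau)=\int\rho(t)e^{-it\tau}dt$.

\begin{prop}\label{p:existence}
For $\rho\in\mathcal S(\RR)$ the operator $R(k)\hat\rho(P)$ is of trace class.
Its trace norm is at most $C\sup_{\tau\ge0}(1+\tau)^C|\hat\rho(\tau)|$, with
$C$ independent of $\rho$.
\end{prop}

Thus $\theta_k(t)=\tr R(k)e^{-itP}$ is a tempered distribution. (The opposite
sign of $t$ is used in \cite{K}.) Its singularities are described by the
functions
$$
\Theta_\rho(\lambda)=\langle\theta_k,\rho e^{i\lambda t}\rangle
=\tr R(k)\hat\rho(P-\lambda),\qquad\rho\in C^\infty_c(\RR),
$$
because $\rho\theta_k=(2\pi)^{-1}\int e^{-i\lambda t}\Theta_\rho(\lambda)
d\lambda$. By Proposition~\ref{p:existence}, $\Theta_\rho$ decreases rapidly
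as $\lambda\to-\infty$. Our asymptotic formulas refer to $\lambda\to+\infty$.

Condition (A2) implies $a\ge0$. On the open cone $\Omega=\{a>0\}$ put
$$
p=a^{1/\mu},\qquad p_{\rm sub}=\mu^{-1}a^{1/\mu-1}\sigma_{\rm sub}(A),
$$
where $\sigma_{\rm sub}$ is the subprincipal symbol. Let $f_t$ be the local
flow of the Hamiltonian field $H_p$ in $\Omega$. The set
$SN^*\cF=N^*\cF\cap\{p=1\}$ is compact. Let $T_*\in(0,\infty]$ be the largest
number such that $f_t$ is defined on $SN^*\cF$ for all $|t|<T_*$. We will
describe $\theta_k$ on $(-T_*,T_*)$. Clearly $T_*=\infty$ if $A$ is elliptic or
if the flow preserves $N^*\cF$. In general the order decides.

\begin{thm}\label{t:order}
{\rm(a)} If $\mu\le2$, then $T_*=\infty$.

{\rm(b)} For every $\mu>2$ there are a regular foliation of the two-torus, an
operator $A$ of order $\mu$ satisfying {\rm(A1)} and {\rm(A2)}, and a kernel
$k$ on $G$ with the following property. No trajectory issuing from $SN^*\cF$
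over $r(\supp k)$ ever returns to its initial leaf, but $\theta_k$ is not
smooth on $\RR\setminus0$.
\end{thm}

Let $\cX$ be the manifold of triples $z=(t,u,\nu)\in\RR\times U\times T^*M$
with $\pi(\nu)=r(u)$. Its dimension is $N=2n+m+1$. The {\bf relative fixed
point set} $\cZ\subset\cX$ consists of the triples such that $|t|<T_*$,
$\nu\in SN^*\cF$ and
\begin{equation}\label{e:Z}
\pi(f_t\nu)=s(u),\qquad s^*(f_t\nu)=r^*\nu\quad\text{in }T^*_uU.
\end{equation}
For $U=G$ and $u=\gamma$ this says that $f_t\nu=dh_\gamma^*(\nu)$, where
$dh_\gamma$ is the linear holonomy. Let $\cZ_T$ be the part of $\cZ$ where
$t=T$. The {\bf relative period set} $\cT_k$ is the set of values of $t$ at
the points of $\cZ$ with $u\in\supp k$. It is closed in $(-T_*,T_*)$.

\begin{thm}\label{t:relation}
The set $\cT_k$ has measure zero, and $\theta_k$ is smooth on
$(-T_*,T_*)\setminus\cT_k$.
\end{thm}

Near a point of $\cZ$, choose coordinates on $U$, coordinates $y$ near $r(u)$
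and coordinates $x$ near $s(u)$. Write $\nu=(r(u),\eta)$ and $f_t\nu=(x,\xi)$.
Then $(t,u,\eta)$ are coordinates on $\cX$, and $x,\xi$ are functions of them.
Define a map with values in $\RR\times\RR^{n+m}\times\RR^n=\RR^N$ by
\begin{equation}\label{e:F}
F=(F_1,F_2,F_3)=\bigl(1-p(\nu),\ s'(u)^T\xi-r'(u)^T\eta,\ s(u)-x\bigr).
\end{equation}
With $X_r$ as in (B), we have
\begin{equation}\label{e:ell}
F_2\cdot X_r=-\ell_X(\nu),\qquad X\in\cF .
\end{equation}
Hence $\cZ$ is locally the zero set of $F$. Put $K_z=\ker F'(z)$ for
$z\in\cZ$. For a tangent vector $v$ to $\cX$, we denote by
$\delta t,\delta u,\delta\nu,\delta\xi,\dots$ the derivatives of
$t,u,\nu,\xi,\dots$ along $v$. We will see that $\delta t=0$ on $K_z$.

\begin{defn}\label{d:clean}
The flow is {\bf clean} at $T$ if $\cZ_T$ is a submanifold of $\cX$ whose
tangent space at every point $z$ is $K_z$. A point $z\in\cZ$ is
{\bf nondegenerate} if $K_z=0$.
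\end{defn}

Each space $K_z$ carries a density. For $v\in K_z$ and
$w=(w_1,w_2,w_3)\in\RR^N$ put
$$
\beta(v,w)=w_2\cdot\delta u+w_3\cdot\delta\xi .
$$
This induces a perfect pairing between $K_z$ and the cokernel of $F'(z)$
(Lemma~\ref{l:hessian}). Given a basis $v_1,\dots,v_d$ of $K_z$, complete it to
a basis $v_1,\dots,v_N$ of $\RR^N$ of unit volume. Choose $w^1,\dots,w^d$ with
$\beta(v_i,w^j)=\delta_{ij}$, and set
\begin{equation}\label{e:density}
\fm_k(v_1,\dots,v_d)=k(u)\,
\bigl|\det\bigl(w^1,\dots,w^d,F'v_{d+1},\dots,F'v_N\bigr)\bigr|^{-1/2}.
\end{equation}
At a nondegenerate point this is the number $k(u)|\det F'(z)|^{-1/2}$. We show
in Section~\ref{s:elliptic} that $\fm_k$ is independent of all choices.
Finally, let
$$
\omega_k(z)=e^{i\pi\sigma(z)/4}
\exp\Bigl(-i\int_0^tp_{\rm sub}(f_\tau\nu)\,d\tau\Bigr)\,\fm_k(z),
$$
where $\sigma(z)\in\ZZ$ is the Maslov index defined in
Section~\ref{s:maslov}.

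\begin{thm}\label{t:main}
Let $\cF$ be any foliation, and let $A$ satisfy {\rm(A1)} and {\rm(A2)}.
Suppose that the flow is clean at $T\in\cT_k$. Then $T$ is isolated in
$\cT_k$. If $\rho=1$ near $T$ and $\supp\rho$ is sufficiently close to $T$,
then
\begin{equation}\label{e:main}
\Theta_\rho(\lambda)\sim e^{i\lambda T}\sum_j
\Bigl(\frac\lambda{2\pi}\Bigr)^{(d_j-m-1)/2}
\sum_{l=0}^\infty\alpha_{j,l}(k)\lambda^{-l},
\qquad\alpha_{j,0}(k)=\int_{\cZ_{T,j}}\omega_k .
\end{equation}
Here $\cZ_{T,j}$ are the finitely many components of $\cZ_T$ that meet
$\{u\in\supp k\}$, and $d_j=\dim\cZ_{T,j}$. The index $\sigma$ is constant on
each component.
\end{thm}

In the setting of \cite{K}, the space $K_z$ contains the directions along the
leaves of $N^*\cF$. Its quotient by them is the space of fixed vectors of the
linearized transverse return map that are tangent to $\{p=1\}$. So
Definition~\ref{d:clean} reduces to \cite[Definition 5]{K}, and
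Theorem~\ref{t:main} extends \cite[Theorem 6]{K}. Without holonomy invariance,
$\cZ_T$ need not be a union of leaves, and the splitting of the density into a
leafwise and a transverse factor used in \cite{K} is not available.

We next drop the cleanness assumption. Put $d_*=m+2q-1$. We will prove that
$\dim K_z\le d_*$ everywhere. Let $\cZ^*$ be the closed subset of $\cZ$ where
equality holds. Locally, $\cZ^*$ lies in a submanifold of dimension $d_*$ whose
tangent space at each $z\in\cZ^*$ is $K_z$ (Proposition~\ref{p:normal}).
Therefore $\omega_k$ defines a complex measure on $\cZ^*$, absolutely
continuous with respect to the $d_*$-dimensional Hausdorff measure. For
regular foliations it is computed in Lemma~\ref{l:liouville}.

\begin{thm}\label{t:degenerate}
Let $\cF$ be any foliation, and let $A$ satisfy {\rm(A1)} and {\rm(A2)}.

{\rm(a)} For every $\rho\in C^\infty_c(-T_*,T_*)$,
\begin{equation}\label{e:top}
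\Theta_\rho(\lambda)=\Bigl(\frac\lambda{2\pi}\Bigr)^{q-1}
\int_{\cZ^*}\rho(t)e^{i\lambda t}\,\omega_k+o(\lambda^{q-1}).
\end{equation}

{\rm(b)} Suppose that $M$, $U$, $r$, $s$ and the principal symbol $a$ are real
analytic. Then $\cT_k$ is discrete. For every $T\in\cT_k$ there is an integer
$h\ge1$ such that, for $\rho$ as in Theorem~\ref{t:main},
\begin{equation}\label{e:analytic}
\Theta_\rho(\lambda)\sim e^{i\lambda T}\sum_{j=0}^\infty\sum_{l=0}^{d_*-1}
c_{j,l}(k)\,\lambda^{q-1-j/h}(\log\lambda)^l .
\end{equation}
\end{thm}

The logarithms in \eqref{e:analytic} do occur, and the remainder in
\eqref{e:top} cannot be improved by any power of $\lambda$; see
Example~\ref{ex:bad}.

\begin{thm}\label{t:generic}
Let $\cF$ be any regular foliation of dimension $m$, where $0<m<n$, and let
$U=G$. There is a residual set of smooth Riemannian metrics $g$ on $M$ such
that, for $a=|\xi|_g^2$, all points of $\cZ$ with $t\ne0$ are nondegenerate.
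For the Laplacian of such a metric, every nonzero $T\in\cT_k$ and $\rho$ as in
Theorem~\ref{t:main},
$$
\Theta_\rho(\lambda)=e^{i\lambda T}\Bigl(\frac\lambda{2\pi}\Bigr)^{-(m+1)/2}
\Biggl(\sum_{z=(T,\gamma,\nu)\in\cZ_T}
\frac{e^{i\pi\sigma(z)/4}\,k(\gamma)}{|\det F'(z)|^{1/2}}+O(\lambda^{-1})
\Biggr).
$$
\end{thm}

This behaviour does not arise under holonomy invariance. In that case $\cZ_T$
is invariant both along the leaves and under the flow, so that $d_j\ge m+1$.

\section{Reduction to an elliptic operator}

The Schwartz kernel of $R(k)$ is the direct image under $(r,s)$ of a smooth
section with compact support. Its wave front relation therefore consists of
pairs $(\nu,\nu')$ such that $r^*\nu=s^*\nu'$ at some point of $U$. Both
covectors are nonzero because $r$ and $s$ are submersions, and both lie in
$N^*\cF$ by (B). Consequently, for $Q\in\Psi^0(M)$,
\begin{equation}\label{e:cut}
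R(k)(1-Q)\ \text{is smoothing if}\ \WF(1-Q)\cap N^*\cF=\varnothing .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:existence}]
Take $Q$ as in \eqref{e:cut} with $\WF(Q)\subset\Omega$, and an integer
$l>n/\mu$. A microlocal parametrix gives $E\in\Psi^{-l\mu}(M)$ such that
$Q-EA^l$ is smoothing. Every self-adjoint extension of $A$ acts on its domain
as $A$ does on distributions. Hence
$$
R(k)\hat\rho(P)=R(k)E\,P^{l\mu}\hat\rho(P)+E_0\,\hat\rho(P)
$$
with $E_0$ smoothing. Both $E$ and $E_0$ are of trace class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}{\rm(a)}]
Fix a metric on $M$. Since $a$ is smooth and nonnegative, Taylor's formula
gives $|da|\le Ca^{1/2}$ on the unit cosphere bundle. On the part of this
bundle in $\Omega$ we get $|dp|\le Ca^{1/\mu-1/2}$, which is bounded when
$\mu\le2$. The function $H_p\log|\xi|$ is homogeneous of degree zero, so it is
bounded on $\Omega$. For $|t|\le T$, a trajectory issuing from $SN^*\cF$ thus
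stays in the set $\{p=1,\ |\xi|\le Ce^{CT}\}$. This is a compact subset of
$\Omega$, so the trajectory exists for all time.
\end{proof}

Now let $\mu$ be arbitrary, and fix $0<T_1<T_2<T_*$. There is a closed conic
neighborhood $\Gamma\subset\Omega$ of $N^*\cF\setminus0$ on which $f_t$ is
defined for $|t|\le T_2$. The cone $\Gamma_2=\bigcup_{|t|\le T_2}f_t(\Gamma)$
is closed in $T^*M\setminus0$ and contained in $\Omega$. Choose a classical
operator $B$ of order $\mu/2$ which is elliptic on $\{a=0\}$ and satisfies
$\WF(B)\cap\Gamma_2=\varnothing$. Then $A+B^*B$ is elliptic and nonnegative.
Adding the projection onto its kernel, we obtain a positive elliptic operator
$\tilde A$ with
$$
\WF(A-\tilde A)\cap\Gamma_2=\varnothing .
$$
By Seeley's theorem \cite{Seeley}, $\tilde P=\tilde A^{1/\mu}$ is a classical
elliptic operator of order one. Near $\Gamma_2$ its principal and subprincipal
symbols are $p$ and $p_{\rm sub}$ \cite[\S1]{DG}.

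\begin{prop}\label{p:compare}
Let $Q$ be a pseudodifferential operator of any order with
$\WF(Q)\subset\Gamma$. Then $(e^{-itP}-e^{-it\tilde P})Q$ is a smooth function
of $t\in[-T_1,T_1]$ with values in the trace class.
\end{prop}

\begin{proof}
Take $\psi\in C^\infty_c(T_1-T_2,T_2-T_1)$ with $\int\hat\psi=1$, and consider
the smoothing operators
$$
V(t,\lambda)=\hat\psi(\tilde P-\lambda)e^{-it\tilde P}Q
=\int\psi(\tau)e^{i\lambda\tau}e^{-i(t+\tau)\tilde P}Q\,d\tau .
$$
Call a family of operators negligible if its trace norm $\|\cdot\|_1$ is
$O((1+|\lambda|)^{-\infty})$, uniformly for $|t|\le T_1$. The wave front set of
$A^l-\tilde A^l$ does not meet $\Gamma_2$. By propagation of singularities for
$\tilde P$, the kernel of $(A^l-\tilde A^l)e^{-it\tilde P}Q$ is smooth in all
variables for $|t|<T_2$. Hence
\begin{equation}\label{e:powers}
(A^l-\tilde A^l)V\ \text{is negligible},\qquad l=1,2,\dots
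\end{equation}

We claim that also
\begin{equation}\label{e:roots}
(P^j-\tilde P^j)V\ \text{is negligible},\qquad j=1,2,\dots
\end{equation}
For $\lambda\le1$ this is clear. Indeed, $V$ then decreases rapidly in the
space of smoothing operators, and $\|P^jV\|_1\le\|(1+A)^lV\|_1$ if
$l\mu\ge j$.

Let $\lambda\ge1$. Take an even integer $l\ge j/\mu$, and let $g$ be the Taylor
polynomial of degree $l-1$ of $\tau^{j/\mu}$ at $\tau=1$. Then
$|\tau^{j/\mu}-g(\tau)|\le C(\tau-1)^l$ for all $\tau\ge0$. The spectral
theorem gives
$$
\|(P^j-\lambda^jg(\lambda^{-\mu}A))V\|_1
\le C\lambda^j\|(\lambda^{-\mu}A-1)^lV\|_1 ,
$$
and the same inequality holds for $\tilde P$ and $\tilde A$. Together with
\eqref{e:powers}, this yields
$$
\|(P^j-\tilde P^j)V\|_1\le
2C\lambda^j\|(\lambda^{-\mu}\tilde A-1)^lV\|_1+O(\lambda^{-\infty}).
$$
Fix $l_0\ge0$ such that $\tilde P^{-l_0}Q$ is of trace class. For $\tau\ge0$ we
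have
$|(\tau/\lambda)^\mu-1|\le C\lambda^{-1}(1+|\tau-\lambda|)^{\mu+1}$, and
$\hat\psi$ decreases rapidly. The right-hand side is therefore
$O(\lambda^{j+l_0-l})$. Since $l$ can be arbitrarily large, \eqref{e:roots}
follows.

Put $E_Q(t,\lambda)=e^{-itP}V(0,\lambda)-V(t,\lambda)$. This is smooth in $t$
in the trace norm. By Duhamel's formula,
$$
E_Q(t,\lambda)=-i\int_0^te^{-i(t-\tau)P}(P-\tilde P)V(\tau,\lambda)\,d\tau,
$$
so $E_Q$ is negligible. Its derivatives
$$
(i\partial_t)^jE_Q(t,\lambda)=e^{-itP}(P^j-\tilde P^j)V(0,\lambda)
+E_{\tilde P^jQ}(t,\lambda)
$$
are negligible as well. It remains to note that, on smooth half-densities,
$\int E_Q(t,\lambda)\,d\lambda=(e^{-itP}-e^{-it\tilde P})Q$.
\end{proof}

Choose $Q=Q^*$ as in \eqref{e:cut} with $\WF(Q)\subset\Gamma$, and take
adjoints in Proposition~\ref{p:compare}. For a smoothing operator $E_0$, the
families $E_0e^{-itP}$ and $E_0e^{-it\tilde P}$ are smooth in the trace norm,
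because all $A^lE_0^*$ and $\tilde A^lE_0^*$ are smoothing. We conclude that
\begin{equation}\label{e:reduction}
\theta_k(t)-\tr R(k)e^{-it\tilde P}\in C^\infty(-T_1,T_1).
\end{equation}
For $|t|<T_1$ the operators $A$ and $\tilde A$ have the same set $\cZ$, the
same map $F$ near it, and the same $\omega_k$.

\section{The elliptic case}\label{s:elliptic}

Let $\rho\in C^\infty_c(-T_1,T_1)$. By \eqref{e:reduction} we may replace $P$
by $\tilde P$, and in this section $p$ and $f_t$ refer to $\tilde P$.

We recall the structure of the wave group; see \cite[\S\S1, 6]{DG} and
\cite[\S\S25.3, 29.1]{H4}. Given $(t_0,\nu_0)$, the coordinates $y$ near
$\pi(\nu_0)$ can be chosen so that $(t,x,\eta)$ are local coordinates on the
graph $\{(x,\xi)=f_t(y,\eta)\}$. This is a condition on the $2$-jet of $y$. The
generating function $\phi(t,x,\eta)=y(t,x,\eta)\cdot\eta$ then satisfies
\begin{equation}\label{e:gen}
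f_t(\phi_\eta,\eta)=(x,\phi_x),\qquad\phi_t=-p(x,\phi_x),\qquad
\det\phi_{x\eta}\ne0 .
\end{equation}
For $|t|\le T_1$ the kernel of $e^{-it\tilde P}$ is, up to a smooth function, a
finite sum of integrals
$$
(2\pi)^{-n}\int e^{i(\phi(t,x,\eta)-y\cdot\eta)}b(t,x,y,\eta)\,d\eta .
$$
Each $b$ is a classical symbol of order zero. On $\{y=\phi_\eta\}$ its leading
term is
\begin{equation}\label{e:b0}
b_0=\chi_0(t,\nu)\,e^{i\pi(\iota(t,\nu)-\sgn\phi_{\eta\eta})/4}\,
|\det\phi_{x\eta}|^{1/2}\,e^{-i\int_0^tp_{\rm sub}(f_\tau\nu)d\tau},
\end{equation}
where $\nu=(y,\eta)$ and the functions $\chi_0$ form a partition of unity. The
integer $\iota$ describes the section of the Maslov bundle that is constant
along the flow. Its definition is recalled in Section~\ref{s:maslov}.

If $E_0$ has a smooth kernel, then
$\tr R(k)E_0=\int k(u)E_0(s(u),r(u))\,du$. Replacing $\eta$ by $\lambda\eta$,
we find that $\Theta_\rho(\lambda)$ is, modulo $O(\lambda^{-\infty})$, a finite
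sum of integrals
\begin{equation}\label{e:osc}
\Bigl(\frac\lambda{2\pi}\Bigr)^n\int e^{i\lambda\Phi}\rho(t)\,k(u)\,
b(t,s(u),r(u),\lambda\eta)\,dt\,du\,d\eta,
\end{equation}
with the phase
$$
\Phi(t,u,\eta)=t+\phi(t,s(u),\eta)-r(u)\cdot\eta .
$$
When $|\eta|$ is small or large, $|\Phi_t|\ge c(1+|\eta|)$. Integrating by
parts in $t$, we may cut the integrand off to a compact subset of
$\{\eta\ne0\}$. Note that \eqref{e:osc} is an integral over the manifold
$\cX$. It makes no use of a manifold structure on $N^*\cF$, which is why
singular foliations cause no difficulty.

\begin{lem}\label{l:hessian}
The critical points of $\Phi$ are the points of $\cZ$ in the part of the graph
described by $\phi$. At such a point $z$ the following statements hold.
\begin{enumerate}
\item $\Phi=t$, $\ker\Phi''=K_z$, and $\delta t=0$ on $K_z$.
\item $\beta$ induces a perfect pairing between $K_z$ and the cokernel of
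$F'(z)$.
\item For a basis $v_1,\dots,v_N$ as in \eqref{e:density},
\begin{equation}\label{e:mk}
\fm_k(v_1,\dots,v_d)=k(u)\,|\det\phi_{x\eta}|^{1/2}\,
\bigl|\det\bigl(\Phi''(v_i,v_j)\bigr)_{i,j>d}\bigr|^{-1/2}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:gen}, the equation $\Phi_\eta=0$ says that
$f_t\nu=(s(u),\phi_x)$. Given this, the equations $\Phi_t=0$ and $\Phi_u=0$
become $F_1=0$ and $F_2=0$. In view of \eqref{e:ell}, this identifies the
critical points.

Near $z$, expand the derivatives of $\phi$ at $(t,s(u),\eta)$ around
$(t,x,\eta)$, where $(x,\xi)=f_t\nu$. Up to $O(|F_3|^2)$ we obtain
$$
\Phi_t=F_1+\phi_{tx}F_3,\qquad\Phi_u=F_2+s'^T\phi_{xx}F_3,\qquad
\Phi_\eta=\phi_{\eta x}F_3 .
$$
Thus, at $z$,
\begin{equation}\label{e:LF}
\Phi''=LF',\qquad
Lw=(w_1+\phi_{tx}w_3,\ w_2+s'^T\phi_{xx}w_3,\ \phi_{\eta x}w_3).
\end{equation}
Since $\det L=\det\phi_{x\eta}\ne0$, we have $\ker\Phi''=K_z$. Euler's identity
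reads $\eta\cdot\Phi_\eta=\Phi-t$. It shows that $\Phi=t$ at $z$, and its
derivative at $z$ is
\begin{equation}\label{e:euler}
\Phi''(e,v)=-\delta t,\qquad e=(0,0,\eta).
\end{equation}
This proves the first statement.

For $v\in K_z$ we have $\delta t=0$ and $\delta x=s'\delta u$, so
$\delta\xi=\phi_{xx}s'\delta u+\phi_{x\eta}\delta\eta$. Hence
$\beta(v,w)=v\cdot Lw$. The second statement follows, because $L$ maps the
image of $F'$ onto the image of $\Phi''$, which is $K_z^\perp$.

Finally, apply $L$ to the vectors in the determinant in \eqref{e:density}, and
pair the results with $v_1,\dots,v_N$. The resulting matrix is block
triangular. Its diagonal blocks are the identity and
$(\Phi''(v_i,v_j))_{i,j>d}$. This gives \eqref{e:mk}.
\end{proof}

Formula \eqref{e:mk} shows that $\fm_k$ is a density on $K_z$, independent of
the auxiliary vectors. It is also independent of the coordinates. A change of
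$y$ does not affect $F$, and a change of $u$ transforms $F_2$ as a covector.
Consider a change $\bar x=\kappa(x)$, and let $C$ be the symmetric matrix
$\bar\xi\cdot\kappa''$. At $z$ we have
$$
d\bar F_2=dF_2+s'^TC\,dF_3,\qquad d\bar F_3=\kappa'\,dF_3,\qquad
\delta\xi=\kappa'^T\delta\bar\xi+C\,\delta x .
$$
So $K_z$ and $\beta$ are unchanged. The volume elements of the source and the
target of $F'$ transform as $|du|\,|dy|^{-1}$ and $|du|^{-1}|dx|$. The square
root of their ratio enters \eqref{e:density}, and
$k(u)|du|\,|dx|^{-1/2}|dy|^{-1/2}$ is invariant by the definition of $R(k)$.

\begin{prop}\label{p:normal}
Modulo $O(\lambda^{-\infty})$, the function $\Theta_\rho(\lambda)$ is a finite
sum of terms
\begin{equation}\label{e:normal}
\Bigl(\frac\lambda{2\pi}\Bigr)^{(d-m-1)/2}\int_Ye^{i\lambda S}c(\cdot,\lambda),
\qquad c\sim\sum_{l\ge0}c_l\lambda^{-l}.
\end{equation}
Each term is attached to a point $z_0\in\cZ\cap\supp(\rho k)$. Here
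$Y\subset\cX$ is a submanifold through $z_0$ of dimension $d=\dim K_{z_0}$, and
$S$ is a smooth real function on $Y$. The densities $c$ and $c_l$ are smooth,
with support in a neighborhood of $z_0$ that may be prescribed after $Y$ and
$S$ are given. Moreover:
\begin{enumerate}
\item Near $z_0$, the set $\cZ$ is the critical set of $S$. At its points,
$S=t$ and $\ker S''=K_z$.
\item At those points where $\dim K_z=d$, we have $c_0=\chi\rho(t)\omega_k$.
The cut-off functions $\chi$ of the different terms add up to $1$ on
$\cZ\cap\supp(\rho k)$.
\item Under the assumptions of Theorem~\ref{t:degenerate}{\rm(b)}, $Y$ and $S$
are real analytic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_0$ be a critical point of one of the phases $\Phi$. Choose linear
coordinates $(\zeta,\vartheta)\in\RR^d\times\RR^{N-d}$ of unit Jacobian in
which $K_{z_0}=\{\vartheta=0\}$. Then $\Phi_{\vartheta\vartheta}$ is invertible
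near $z_0$. Put $Y=\{\Phi_\vartheta=0\}$ and $S=\Phi|_Y$. The functions $S$ and
$\Phi$ have the same critical points, and their Hessians there have the same
kernels. So the first assertion follows from Lemma~\ref{l:hessian}.

Apply a fine partition of unity to \eqref{e:osc}. The pieces without critical
points are $O(\lambda^{-\infty})$. In the others, apply the stationary phase
method in $\vartheta$, with $\zeta$ as a parameter. Since
$n-(N-d)/2=(d-m-1)/2$, we get \eqref{e:normal} with
$$
c_0=\chi_1\,\rho\,k\,b_0\,e^{i\pi\sgn\Phi_{\vartheta\vartheta}/4}
|\det\Phi_{\vartheta\vartheta}|^{-1/2}|d\zeta|,
$$
where $\chi_1$ is the element of the partition. If $z\in\cZ$ and
$\dim K_z=d$, then $T_zY=K_z$ and
$\sgn\Phi_{\vartheta\vartheta}=\sgn\Phi''$. The second assertion, with
$\chi=\chi_0\chi_1$, now follows from \eqref{e:b0}, \eqref{e:mk} and the
identity
\begin{equation}\label{e:sigma}
\sigma(z)=\iota(t,\nu)-\sgn\phi_{\eta\eta}+\sgn\Phi''(z),
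\end{equation}
which is proved in Section~\ref{s:maslov}.

In the analytic case we use analytic charts. The trajectory of $z_0$ lies in a
region where the principal symbol of $\tilde P$ equals $a^{1/\mu}$. Hence the
flow is analytic near it, and so are $\phi$, $\Phi$, $Y$ and $S$ near $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relation}]
If $\supp\rho$ does not meet $\cT_k$, the sum in Proposition~\ref{p:normal} is
empty, so $\rho\theta_k$ is smooth. The set $\cT_k$ is covered by the critical
values of countably many functions $S$. It has measure zero by Sard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $z_0\in\cZ_T$. Near $z_0$ we have $\cZ_T\subset\cZ\subset Y$, and by
cleanness the manifolds $\cZ_T$ and $Y$ have the same dimension. Hence all
three sets coincide near $z_0$, and $S=T$ there. The part of $\cZ$ where
$|t|\le T_1$ and $u\in\supp k$ is compact, so $T$ is isolated in $\cT_k$.

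If $\supp\rho\cap\cT_k=\{T\}$, every term \eqref{e:normal} has the constant
phase $T$. Adding the terms that belong to one component gives \eqref{e:main}.
On a component, $\Phi''$ has constant rank and $\iota-\sgn\phi_{\eta\eta}$ is
locally constant. So $\sigma$ is constant by \eqref{e:sigma}.
\end{proof}

\section{The case of a flow that is not clean}

We first check that $\dim K_z\le d_*$. Let $l=\dim T_{r(u)}\cF$, so that
$l\ge n-q$. If $v\in K_z$, then $dp(\delta\nu)=0$, and by \eqref{e:ell} also
$d\ell_X(\delta\nu)=0$ for all $X\in\cF$. Among these equations at least $l+1$
are independent: the radial field annihilates all $\ell_X$ at $\nu$, but not
$p$. If moreover $\delta\nu=0$, then $\delta x=0$ because $\delta t=0$. In that
case $\delta u$ lies in $\ker dr\cap\ker ds$, which has dimension at most $m-l$
by (B). Thus
$$
\dim K_z\le(2n-l-1)+(m-l)\le d_* .
$$
In particular, for a regular foliation and $U=G$, the map $v\mapsto\delta\nu$
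embeds $K_z$ in the space $T_\nu SN^*\cF$, which has dimension $d_*$.

\begin{proof}[Proof of Theorem~\ref{t:degenerate}]
(a) A term \eqref{e:normal} with $d<d_*$ is $O(\lambda^{q-3/2})$, and its
support does not meet $\cZ^*$. Let $d=d_*$. We may replace $c$ by $c_0$, with
an error $O(\lambda^{q-2})$. On the open set $\{dS\ne0\}$, approximate $c_0$ in
$L^1$ by smooth densities with compact support in this set, and integrate by
parts. This shows that
$$
\int_Ye^{i\lambda S}c_0=\int_{\{dS=0\}}e^{i\lambda S}c_0+o(1).
$$
The differential of a smooth function vanishes almost everywhere on its zero
set. Hence $S''=0$ almost everywhere on $\{dS=0\}$, and this set differs from
$\cZ^*\cap Y$ by a null set. On $\cZ^*$ we have $S=t$ and
$c_0=\chi\rho\omega_k$. Summing over all terms gives \eqref{e:top}.

(b) An analytic function is locally constant on its critical set, by the
\L ojasiewicz inequality. So $t$ is locally constant on $\cZ$, and $\cT_k$ is
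discrete by compactness. We now use the following theorem
(\cite{Malgrange}, \cite[Chapters 6 and 7]{AGV}). If $S$ is real analytic and
nonconstant near $0\in\RR^d$, there are a neighborhood of $0$ and an integer
$h$ such that, for every smooth $c$ supported in this neighborhood,
$$
\int e^{i\lambda S}c\,d\zeta\sim e^{i\lambda S(0)}\sum_{j\ge1}\sum_{l=0}^{d-1}
C_{j,l}\,\lambda^{-j/h}(\log\lambda)^l .
$$
Apply it to every $c_l$ in every term \eqref{e:normal} with nonconstant $S$.
The terms with constant $S$ already have the required form. Since $d\le d_*$,
taking a common even multiple of the integers $h$ gives \eqref{e:analytic}.
\end{proof}

For a regular foliation, the measure in \eqref{e:top} has a simple form. Use
foliated coordinates $y=(y',y'')$ and $x=(x',x'')$ in $\RR^m\times\RR^q$, and a
chart $u=(u_1,u_2,u_3)$ of $G$ in which $r(u)=(u_1,u_3)$ and $s(u)=(u_2,u_3)$.
Then
\begin{equation}\label{e:Freg}
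F_2=(-\eta',\ \xi',\ \xi''-\eta''),\qquad F_3=(u_2-x',\ u_3-x'').
\end{equation}

\begin{lem}\label{l:liouville}
Let $\cF$ be regular, $U=G$ and $z\in\cZ^*$. Under the isomorphism
$K_z\cong T_\nu SN^*\cF$,
$$
\fm_k=k(u)\,|\det J|^{1/2}\,|dy\,d\eta''/dp|,\qquad
J=\partial x'/\partial y' .
$$
\end{lem}

\begin{proof}
By \eqref{e:Freg} and homogeneity, the equations $\delta\xi'=0$,
$\delta x''=\delta y''$ and $\delta\xi''=\delta\eta''$ hold on all of
$T_\nu N^*\cF$. So $df_t$ maps the $y'$-directions to the $x'$-directions, by
the matrix $J$. Since $df_t$ is symplectic,
$\partial\xi'/\partial\eta'=(J^T)^{-1}$.

Take a basis $v_1,\dots,v_d$ of $K_z$ on which $|dy\,d\eta''/dp|=1$. The
vectors $e,\partial_t,\partial_{\eta'},\partial_{u_2}$ complete it to a basis of
unit volume. Write $w_2=(w_{21},w_{22},w_{23})$ and $w_3=(w_3',w_3'')$. The
linear forms $\beta(v_i,w)$, together with $w_1$, $\xi\cdot w_3$, $w_{22}$ and
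$w_3'$, have determinant $\pm1$. Therefore the determinant in
\eqref{e:density} equals, up to sign, that of the last four groups of forms
evaluated on $F'e,F'\partial_t,F'\partial_{\eta'},F'\partial_{u_2}$. Using
$\xi\cdot dx=\eta\cdot dy+p\,dt$, we find that this matrix is
$$
\begin{pmatrix}
-1&0&*&0\\ 0&-1&0&0\\ 0&*&(J^T)^{-1}&0\\ 0&*&*&1
\end{pmatrix}.
$$
Its determinant is $(\det J)^{-1}$.
\end{proof}

\begin{ex}\label{ex:bad}
Let $M=M_0\times\RR/\ZZ$, with coordinates $(x,y)$ and leaves
$M_0\times\{y\}$. Let $S:M_0\to[1,2)$ be any smooth function. The operator
$A=S(x)^{-2}D_y^2$ satisfies (A1) and (A2). On the $j$-th Fourier mode in $y$,
the operator $P$ is multiplication by $2\pi|j|/S(x)$. Take $k=k(x,x_1)$
independent of $y$, and $\rho\in C_c^\infty(0,2)$ such that $\rho(S(x))=1$ on
the support of $k(x,x)$. The Poisson summation formula gives
$$
\Theta_\rho(\lambda)=2\int_{M_0}e^{i\lambda S(x)}S(x)k(x,x)\,dx
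+O(\lambda^{-\infty}).
$$
So an arbitrary germ of a phase function, with an arbitrary amplitude, occurs
in the trace. For the analytic function $S=1+\frac12\sin^2x^1\sin^2x^2$ on a
two-torus, we get a term $e^{i\lambda}\lambda^{-1/2}\log\lambda$.

Now let $M_0$ be a circle, let $S=1+e^{-1/x^2}$ near $0$, and let $k$ be
supported near $(0,0)$, with $k(0,0)=1$. Fix $\varepsilon\in(0,1)$. For
$|x|\le(1-\varepsilon)(\log\lambda)^{-1/2}$, the function $\lambda(S-1)$ tends
uniformly to zero. For $|x|\ge(1+\varepsilon)(\log\lambda)^{-1/2}$, the
derivative $S'$ is monotone and $\lambda|S'|\ge\lambda^\delta$ with some
$\delta>0$. An integration by parts shows that this region contributes
$O(\lambda^{-\delta})$. Hence
$$
\Theta_\rho(\lambda)=(4+o(1))\,e^{i\lambda}(\log\lambda)^{-1/2}.
$$
There is no expansion of the form \eqref{e:analytic}. The integral in
\eqref{e:top} vanishes here, and the remainder is not $O(\lambda^{-\delta})$
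for any $\delta>0$.
\end{ex}

\section{The case of a generic metric}

In this section we prove Theorem~\ref{t:generic}. Its formula follows from
Theorem~\ref{t:main}, since the Laplacian on half-densities has zero
subprincipal symbol. We have to prove the nondegeneracy.

Fix a compact subset $C$ of a chart of $G$ and an integer $j\ge1$. Let
$\cZ(g)$ be the compact set of points $(t,\gamma,\nu)\in\cZ$ with $\gamma\in C$
and $1/j\le|t|\le j$. The metrics for which all points of $\cZ(g)$ are
nondegenerate form an open set. Countably many pairs $(C,j)$ suffice, so it is
enough to show that this set is dense. We will use that, at a covector
$\nu\ne0$, the differentials $d\ell_X$ span $T^*_\nu(T^*M)$ as $X$ runs over
all vector fields on $M$.

\medskip
{\bf Closed geodesics.} By the bumpy metric theorem \cite{Anosov}, we may
start from a metric all of whose closed geodesics, including the iterates, are
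nondegenerate. Only finitely many of them have length at most $j$. Let
$\Sigma$ be the set where the corresponding orbits meet $SN^*\cF$. The lifts of
vector fields on $M$ span every tangent space of $T^*M\setminus0$. By the
parametric transversality theorem, we can therefore make these orbits
transverse to $SN^*\cF$ by moving the metric with a diffeomorphism close to
the identity. The codimension of $SN^*\cF$ in the cosphere bundle is $m$. So
$\Sigma$ is empty if $m\ge2$, and finite if $m=1$.

If $m=1$, we move the metric once more. We use a diffeomorphism close to the
identity which, near each point of $\pi(\Sigma)$, is a small translation in a
fixed foliated chart. It carries the points of $\Sigma$ along and, by
transversality, creates no new ones. The union of the leaves without holonomy
is dense \cite{EMT}. Hence we can arrange that $\pi(\Sigma)$ lies in this
union.

Call a point $z=(t,\gamma,\nu)\in\cZ(g)$ exceptional if $r(\gamma)=s(\gamma)$
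and $\tau\mapsto f_\tau\nu$ is not injective on the closed interval between
$0$ and $t$. We claim that exceptional points are now nondegenerate. For such a
point $\nu\in\Sigma$. Thus $m=1$, $\gamma$ is a unit, and $f_t\nu=\nu$. Let
$v\in K_z$. By \eqref{e:Freg}, $\delta\nu$ is tangent to $SN^*\cF$ and
$df_t\delta\nu-\delta\nu=c\,\partial_{y'}$ for some $c$. The left-hand side is
annihilated by $dp$, while $\partial_{y'}p=-H_p\eta'\ne0$ by transversality.
So $c=0$. Since the closed geodesic is nondegenerate, $\delta\nu$ is a multiple
of $H_p$. By transversality again, $\delta\nu=0$, and so $v=0$.

\medskip
{\bf The remaining points.} Consider a variation of the metric. Denote by a
dot the derivative with respect to its parameter, at fixed $(t,u,\eta)$. The
vector $(\dot x,\dot\xi)$ solves the linearized Hamilton equations with source
$H_{\dot p}$ and zero initial value. Therefore, for $v\in K_z$,
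\begin{equation}\label{e:variation}
\beta(v,\dot F)=\dot\xi\cdot\delta x-\dot x\cdot\delta\xi
=-\int_0^td\dot p\,(df_\tau\delta\nu)\,d\tau .
\end{equation}
We claim that if $z$ is not exceptional and $v\ne0$, then this is nonzero for
some variation. Recall that $\delta\nu\ne0$ and $dp(\delta\nu)=0$.

Suppose first that $r(\gamma)\ne s(\gamma)$. Move the metric by the flow of a
vector field $X$ that vanishes near $s(\gamma)$. Then $\dot p=\pm H_p\ell_X$,
and \eqref{e:variation} equals $\pm d\ell_X(\delta\nu)$. This is nonzero for a
suitable $X$.

Suppose next that $\tau\mapsto f_\tau\nu$ is injective. A geodesic never passes
through a point with two opposite velocities, for its velocity would vanish
half-way between the passages. So our geodesic segment has linearly
independent velocities at each self-intersection, and there are only finitely
many self-intersections. Let $\mathcal J$ be the normal part of the Jacobi
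field $d\pi\,df_\tau\delta\nu$.

If $\mathcal J\not\equiv0$, choose an interior point of the segment which is
passed only once and at which $\mathcal J\ne0$. Take a function $\psi$
supported near this point and vanishing on the segment, such that
$d\psi(\mathcal J)$ is nonnegative and not identically zero. For the conformal
variation $\dot p=\psi p$, the integrand in \eqref{e:variation} is
$d\psi(\mathcal J)$, so the integral is nonzero.

If $\mathcal J\equiv0$, then $\delta\nu=cH_p$ with $c\ne0$, and
\eqref{e:variation} equals $c(\dot p(\nu)-\dot p(f_t\nu))$. On unit covectors,
$\dot p$ is an arbitrary field of quadratic forms. Since $f_t\nu\ne\pm\nu$, the
difference can be made nonzero. This proves the claim.

By Lemma~\ref{l:hessian}, at each $z\in\cZ(g)$ the image of $F'(z)$ and the
vectors $\dot F$ together span $\RR^N$. By compactness, there is a
finite-dimensional family of metrics $g_\varepsilon$, with $g_0=g$, such that
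$F$ is a submersion in $(z,\varepsilon)$ on a neighborhood of
$\cZ(g)\times\{0\}$. Its zero set in this neighborhood is a manifold, and it
contains $\cZ(g_\varepsilon)\times\{\varepsilon\}$ for small $\varepsilon$. If
such an $\varepsilon$ is a regular value of the projection of this manifold to
the parameter space, then all points of $\cZ(g_\varepsilon)$ are nondegenerate.
Sard's theorem provides arbitrarily small regular values. \qed

\section{Operators of order greater than two}

Here we prove Theorem~\ref{t:order}(b). Let $M=(\RR/2\pi\ZZ)^2$. Let $\cF$ be
generated by $\partial_2+c(x_1)\partial_1$, where $c(0)=1$ and $c=0$ on
$[1,2]$. Put
$$
A=\Lambda^{\mu/2}\,b\,\Lambda^{\mu/2}+D_2^2\Lambda^{\mu-2},\qquad
\Lambda=(1+D_1^2+D_2^2)^{1/2},\quad b=|1-e^{ix_1}|^2,
$$
and take the Friedrichs extension. The symbol
$a=b|\xi|^\mu+\xi_2^2|\xi|^{\mu-2}$ vanishes only where $x_1=\xi_2=0$. Since
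$N^*\cF=\{\xi_2+c\xi_1=0\}$, conditions (A1) and (A2) hold.

For $1<x_1<2$ the leaves are circles without holonomy. Choose $k$ so that
$R(k)=\chi(x_1)\Pi$, where $\Pi$ is the average over $x_2$ and
$\chi\in C^\infty_c(1,2)$ is nonnegative and not identically zero. On a
trajectory issuing from $SN^*\cF$ over this region, $\xi_2=0$ and
$dx_1/dt=\pm b^{1/\mu}$. As long as the trajectory exists, $x_1$ is strictly
monotone and stays in $(0,2\pi)$. So the trajectory never returns to its
initial leaf.

The projection $\Pi$ reduces $A$. Let $A_0$ be the part of $A$ in its range.

\begin{lem}\label{l:count}
The operator $A_0^{1/\mu}$ has discrete spectrum, with $O(\lambda)$ eigenvalues
in $[0,\lambda]$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
Let $f(x_1)$ be smooth, with Fourier coefficients $\hat f_j$, and put
$g_j=(1+j^2)^{\mu/4}\hat f_j$. Up to a common factor,
$$
(A_0f,f)=\sum_j|g_j-g_{j-1}|^2,\qquad
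\|f\|^2=\sum_j(1+j^2)^{-\mu/2}|g_j|^2 .
$$
Given an integer $h\ge2$, let $l_0=O(\log h)$ be the least integer such that
$(2^{l_0}h)^{2-\mu}\le h^{-\mu}$. Mark all integers $j$ with $|j|\le h$. For
$0\le l<l_0$, mark the ends of the two intervals $2^lh\le|j|\le2^{l+1}h$, and
enough points inside to divide them into pieces of length at most
$2^{l\mu/2}$. This takes $O(2^{l(1-\mu/2)}h+1)$ points. Since $\mu>2$, the
total number of marked points is $O(h)$.

Suppose that $g_j=0$ at all marked points. On a piece as above,
$\sum|g_j|^2\le2^{l\mu}\sum|g_j-g_{j-1}|^2$, and the weight
$(1+j^2)^{-\mu/2}$ is at most $(2^lh)^{-\mu}$. For $|j|>2^{l_0}h$ we have
$|g_j|^2\le|j|\,(A_0f,f)$, and the sum of $|j|^{1-\mu}$ over these $j$ is
$O(h^{-\mu})$. Hence $\|f\|^2\le Ch^{-\mu}(A_0f,f)$ on a subspace of
codimension $O(h)$ in a form core. The min--max principle gives the result.
\end{proof}

Let $\lambda_j$ be these eigenvalues and $e_j$ orthonormal eigenfunctions. Then
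$$
\Theta_\rho(\lambda)=\sum_j\epsilon_j\,\hat\rho(\lambda_j-\lambda),\qquad
\epsilon_j=(\chi e_j,e_j)\ge0 .
$$
Over $\supp k$, the set $\cZ$ consists of the points $(0,\gamma,\nu)$ with
$\gamma$ a unit. These points belong to $\cZ^*$, and $\sigma=0$ there (see
Section~\ref{s:maslov}). Theorem~\ref{t:degenerate}(a) and
Lemma~\ref{l:liouville} give a constant $C_0>0$ such that
\begin{equation}\label{e:limit}
\lim_{\lambda\to+\infty}\Theta_\rho(\lambda)=C_0\,\rho(0)
\end{equation}
for all $\rho\in C^\infty_c(-T_*,T_*)$.

Suppose that $\theta_k$ is smooth on $\RR\setminus0$. Then \eqref{e:limit}
holds for all $\rho\in C^\infty_c(\RR)$. Choose $\rho$ with $\hat\rho\ge0$ and
$\hat\rho(0)=1$; then $\rho(0)>0$. From
$\epsilon_j\le\Theta_\rho(\lambda_j)$ we get
$\limsup\epsilon_j\le C_0\rho(0)$. Replacing $\rho(t)$ by
$\varepsilon\rho(\varepsilon t)$ and letting $\varepsilon\to0$, we see that
$\epsilon_j\to0$. By Lemma~\ref{l:count},
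$\sum_{\lambda_j\le\lambda}\epsilon_j=o(\lambda)$. So the mean value of
$\Theta_\rho$ over $[0,\lambda]$ tends to zero, which contradicts
\eqref{e:limit}. \qed

\section{Maslov indices}\label{s:maslov}

It remains to define $\iota$ and $\sigma$, and to prove \eqref{e:sigma}.

Given a trajectory $f_\tau\nu$, divide the interval between $0$ and $t$ by
points $0=\tau_0,\tau_1,\dots,\tau_l=t$ in such a way that the $j$-th piece is
covered by one generating function $\phi^j$ as in \eqref{e:gen}. Evaluating
along the trajectory, put
$$
\iota(t,\nu)=\sum_{j=1}^l\Bigl(\sgn\phi^j_{\eta\eta}\big|_{\tau_j}
-\sgn\phi^j_{\eta\eta}\big|_{\tau_{j-1}}\Bigr).
$$
For two generating functions, the difference of the signatures is locally
constant on the graph. These differences define the transition functions of
the Maslov bundle \cite[\S3.2]{FIO}. It follows that $\iota$ does not depend on
the choices. Since $\phi_{\eta\eta}=0$ at $t=0$, it also follows that
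$\iota-\sgn\phi_{\eta\eta}$ is locally constant and vanishes at $t=0$. Thus
$e^{i\pi(\iota-\sgn\phi_{\eta\eta})/4}$ represents the locally constant section
of the Maslov bundle that equals $1$ at $t=0$, as used in \eqref{e:b0}.

For $z=(t,u,\nu)\in\cZ$, consider the quadratic form
$$
I_z(v)=dF_2(v)\cdot\delta u,\qquad v\in\ker dF_3(z).
$$
By the transformation rules in Section~\ref{s:elliptic}, it is independent of
the coordinates. The {\bf Maslov index} of $z$ is
$$
\sigma(z)=\iota(t,\nu)+\sgn I_z .
$$

Let $\mathcal H$ be a real symmetric form, $W$ a subspace, and $W^\perp$ its
$\mathcal H$-orthogonal space. Then
\begin{equation}\label{e:sgn}
\sgn\mathcal H=\sgn\mathcal H|_W+\sgn\mathcal H|_{W^\perp}.
\end{equation}
To see this, divide by the kernel of $\mathcal H$ and split off a maximal
nondegenerate subspace of $W$. What remains of $W$ is isotropic. It lies in a
hyperbolic summand, of signature zero, whose orthogonal complement is
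isometric to $W^\perp/W$.

Apply \eqref{e:sgn} to $\mathcal H=\Phi''(z)$ and the space $W$ of
$\eta$-directions. The restriction to $W$ is $\phi_{\eta\eta}$. By
\eqref{e:LF}, $W^\perp=\ker dF_3$. On this space $\delta t=0$ by
\eqref{e:euler}, so \eqref{e:LF} shows that the restriction to $W^\perp$ is
$I_z$. This proves \eqref{e:sigma}.

Finally, let $\cF$ be regular, $t=0$ and $\gamma$ a unit. Then $\iota=0$. On
$\ker dF_3$ we have $\delta t=0$, $\delta u_1=\delta u_2$ and
$\delta\xi=\delta\eta$, so $I_z=0$ by \eqref{e:Freg}. Hence $\sigma(z)=0$, as
was used in the preceding section.

\end{document}
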